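\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent Proof. \ }{\ \hfill QED.\medskip}

\def\bbR{\mathbb{R}}
\def\calP{\mathcal{P}}
\def\calL{\mathcal{L}}
\def\calK{\mathcal{K}}
\def\calS{\mathcal{S}}
\def\calA{\mathcal{A}}
\def\KL{\mathrm{KL}}
\def\dx{\,\mathrm{d}x}
\def\dy{\,\mathrm{d}y}
\def\dl{\,\mathrm{d}l}
\def\dt{\,\mathrm{d}t}
\def\dP{\,\mathrm{d}P}
\def\dnu{\,\mathrm{d}\nu}
\def\dmu{\,\mathrm{d}\mu}
\def\eps{\varepsilon}

\begin{document}
\title{On location-scale families with symmetric $f$-divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy
\maketitle

\begin{abstract}
We prove that the univariate Cauchy family is the only location-scale family, in any dimension, on which all $f$-divergences are symmetric.
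This answers a question of Nielsen and Okamura, with no assumption on the standard density.
Next, we show that one divergence already characterizes the Cauchy family, provided that it is locally bounded.
One may take the Kullback-Leibler divergence, the chi-squared divergence, any $\alpha$-divergence with $\alpha\neq1/2$, or any generator whose antisymmetric part has a logarithmic or power singularity at zero.
We then disprove the extension to all asymmetric generators: a smooth strictly convex asymmetric generator can give a symmetric divergence on non-Cauchy families.
Finally, we determine the spherical multivariate families with scalar scale on which all $f$-divergences are symmetric.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Denote by $\calP$ the cone of symmetric positive-definite $d\times d$ matrices, so that $\calP=(0,\infty)$ when $d=1$.
A probability density $p$ on $\bbR^d$ generates the location-scale family
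$$
\calL_p:=\left\{p_{l,P}(x):=\frac{p(P^{-1}(x-l))}{\det P}\ :\ (l,P)\in\bbR^d\times\calP\right\}.
$$
The choice $d=1$ and $p(x)=\frac1{\pi(1+x^2)}$ gives the Cauchy densities.
For a convex function $f$ on $(0,\infty)$ with $f(1)=0$, let $f^*(t):=tf(1/t)$ and
$$
I_f(p:q):=\int p(x)f\left(\frac{q(x)}{p(x)}\right)\dx\in[0,\infty].
$$
Densities may vanish, and the integrand is read as $f(0+)p$ on $\{q=0\}$ and as $f^*(0+)q$ on $\{p=0\}$.
We have $I_f(q:p)=I_{f^*}(p:q)$.
The generator $-\log t$ gives the Kullback-Leibler divergence $D_\KL$ (KLD), and $\frac{t^\alpha-1}{\alpha(\alpha-1)}$ gives the $\alpha$-divergence.
We call $I_f$ {\em symmetric} on $\calL_p$ if $I_f(q:q')=I_f(q':q)$ for all $q,q'\in\calL_p$.
We call it {\em locally bounded} on $\calL_p$ if $(l,P)\mapsto I_f(p:p_{l,P})$ is bounded on compact sets.

The closed formula of Chyzak and Nielsen~\cite{CN} shows that the KLD is symmetric on the Cauchy family.
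Nielsen and Okamura~\cite[Theorem~1]{NO} extended this to every $f$-divergence, using McCullagh's M\"obius invariance~\cite{McC}.
They asked whether any other location-scale family on $\bbR$ has this property~\cite[Remark~4]{NO}, and they found two bivariate Cauchy densities with asymmetric KLD~\cite[Section~4]{NO}.
Later work treats multivariate families with fixed location or scale~\cite{NO22}, general group invariance~\cite{NO26}, and the KLD between spherical Cauchy distributions~\cite{SH}.
These results deduce properties of divergences from a given invariance, and Knight's characterization of the Cauchy type~\cite{Knight} also starts from projective invariance.
To our knowledge, the converse question has remained open.

In \S\ref{sec:all} we answer it in all dimensions (Theorem~\ref{thm:all}).
The idea is that symmetry forces a power of $p$ to solve a conformally invariant integral equation, whose solutions are known~\cite{CLO,Li}.
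In \S\ref{sec:one} we obtain the same conclusion from a single divergence in a large class (Theorem~\ref{thm:one}).
For the KLD, the equation is the nonlocal Liouville equation of~\cite{DMR}.
One would like this to hold for every generator that is not symmetric in itself, but in \S\ref{sec:counter} we show that this is false (Theorem~\ref{thm:counter}).
Multivariate families with scalar scale are considered in \S\ref{sec:scalar}.
Appendix~\ref{sec:growth} contains the growth estimates needed in \S\ref{sec:one}.

\section{The symmetric property characterizes the Cauchy distributions}\label{sec:all}

Our first result is the following.

\begin{theorem}\label{thm:all}
For any probability density $p$ on $\bbR^d$, $d\ge1$, the following are equivalent.\\
(i) $d=1$ and $p$ is a Cauchy density.\\
(ii) Every $f$-divergence is symmetric on $\calL_p$.\\
(iii) For some $\alpha\in(0,1)\setminus\{1/2\}$, the $\alpha$-divergence is symmetric on $\calL_p$.
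\end{theorem}

The implication (i)$\Rightarrow$(ii) is~\cite[Theorem~1]{NO}, and (ii)$\Rightarrow$(iii) is trivial.
We prove (iii)$\Rightarrow$(i) after collecting two tools.

\subsection{Conformally invariant equations}

We use the following published classification results.

\begin{proposition}\label{prop:class}
(i) (Chen, Li and Ou~\cite{CLO}; Li~\cite[Theorems 1.1, 1.2 and 1.5]{Li}.)
Let $\alpha<1/2$, $\alpha\ne0$ and $c>0$. If a probability density $p$ on $\bbR^d$ satisfies
\begin{equation}\label{eq:HLS}
p(x)^\alpha=c\int_{\bbR^d}|x-y|^{-2d\alpha}\,p(y)^{1-\alpha}\dy\quad\text{a.e.},
\end{equation}
then $p(x)$ is proportional to $(s^2+|x-l|^2)^{-d}$ for some $s>0$ and $l\in\bbR^d$.\\
(ii) (Da Lio, Martinazzi and Rivi\`ere~\cite{DMR}.)
Suppose that $\int_\bbR\frac{|w|}{1+x^2}\dx<\infty$, $\int_\bbR e^w\dx<\infty$, and $(-\Delta)^{1/2}w=e^w$ in the sense of tempered distributions.
Then $e^{w(x)}=\frac{2s}{s^2+(x-l)^2}$ for some $s>0$ and $l\in\bbR$.
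\end{proposition}

In the references, (i) is stated for a constant multiple of $p^\alpha$.
The integrability that they require for $\alpha>0$ is $p^\alpha\in L^{1/\alpha}_{\rm loc}$, which is automatic here.

\subsection{Averaging over the scale}

We write $\check w(x):=w(-x)$ and $\hat w(\xi):=\int e^{-i\xi\cdot x}w(x)\dx$.
Let $B_R$ be the open ball of radius $R$ centered at $0$, and let $m_w(R)$ be the mean of $|w|$ over $B_R$.
Let $\calS_0$ be the space of Schwartz functions $\varphi$ with $\hat\varphi\in C_c^\infty(\bbR^d\setminus\{0\})$.
The letters $c$ and $C$ denote constants that may change from line to line.

\begin{lemma}\label{lem:avg}
(i) For every compact $Q\subset\bbR^d\times\calP$ there is $C\ge1$ such that, for all $w$ and $y$,
$$
\int_Q\left(|w(l+Py)|+|w(P^{-1}(y-l))|\right)\dl\dP\le C\,m_w(C(1+|y|)).
$$
(ii) Let $w$ be a tempered distribution, $b\in C_c^\infty(\calP)$, and $W:=\int b(P)w(P^{-1}\cdot)\dP$.
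Then $\hat W$ is smooth on $\bbR^d\setminus\{0\}$. Hence $\varphi*W$ is a Schwartz function for every $\varphi\in\calS_0$.
\end{lemma}

\begin{proof}
For $y\neq0$, the linear map $P\mapsto Py$ sends the symmetric matrices onto $\bbR^d$.

(i) The image of Lebesgue measure on $Q$ under $(l,P)\mapsto l+Py$ is supported in $B_{C(1+|y|)}$.
Its density is at most $C$ (integrate first in $l$) and at most $C|y|^{-d}$ (integrate first in $P$).
The second term reduces to the first by the diffeomorphism $(l,P)\mapsto(-P^{-1}l,P^{-1})$.

(ii) For $\xi\ne0$, the expression $\hat W(\xi)=\int b(P)\det P\ \hat w(P\xi)\dP$ is the value of $\hat w$ on a test function that depends smoothly on $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}\label{sec:proofall}

\begin{proof}
Assume (iii). Exchanging $\alpha$ and $1-\alpha$ if necessary, we may take $0<\alpha<1/2$. Put
\begin{equation}\label{eq:uv}
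u:=p^\alpha,\quad v:=p^{1-\alpha},\quad \gamma:=-2\alpha,\quad
u_P:=(\det P)^{\gamma}u(P^{-1}\cdot),\quad v_P:=(\det P)^{-1}v(P^{-1}\cdot).
\end{equation}
Then $u\in L^{1/\alpha}$ and $v\in L^{1/(1-\alpha)}$, so $\hat v$ is a function in $L^{1/\alpha}$ by the Hausdorff-Young inequality.
Symmetry gives $\int p^{1-\alpha}p_{l,P}^\alpha=\int p^\alpha p_{l,P}^{1-\alpha}$.
After division by $(\det P)^\alpha$, this reads
$$
\check u_P*v=\check v_P*u,\qquad P\in\calP.
$$
For real $b\in C_c^\infty(\calP)$, let $U:=\int b(P)u_P\dP$ and $V:=\int b(P)v_P\dP$.
We convolve the identity $\check U*v=\check V*u$ with $\varphi\in\calS_0$ and take Fourier transforms.
By Lemma~\ref{lem:avg}(ii),
\begin{equation}\label{eq:UV}
\overline{\hat U}\,\hat v=\overline{\hat V}\,\hat u\qquad\text{on }\bbR^d\setminus\{0\}.
\end{equation}

For $\xi\neq0$, the set $\{P\xi:P\in\calP\}$ is the half-space $\{\eta:\eta\cdot\xi>0\}$.
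Since $v$ is real and nonzero, $\hat v$ does not vanish a.e.\ there.
So we can choose $b$ with $\hat V(\xi)=\int b(P)\hat v(P\xi)\dP\neq0$.
By \eqref{eq:UV}, the distribution $\hat u$ is therefore a locally integrable function on $\bbR^d\setminus\{0\}$.
Since $b$ is arbitrary in \eqref{eq:UV},
\begin{equation}\label{eq:key}
(\det P)^{1-2\alpha}\,\overline{\hat u(P\xi)}\,\hat v(\xi)=\overline{\hat v(P\xi)}\,\hat u(\xi)\qquad\text{for a.e. }(P,\xi).
\end{equation}
Fix $\xi\ne0$ such that $\hat v(\xi)\ne0$ and \eqref{eq:key} holds for a.e.\ $P$.

Suppose that $d\ge2$, and let $\Pi$ be the orthogonal projection onto $\xi^\perp$.
Along each line $t\mapsto P+t\Pi$ in $\calP$, the vector $P\xi$ is constant while the determinant increases strictly.
Hence \eqref{eq:key} forces $\hat u(P\xi)=0$ for a.e.\ $P$.
Thus $\hat u$ vanishes on a half-space and, as $u$ is real, on $\bbR^d\setminus\{0\}$.
Then $u$ is a polynomial in $L^{1/\alpha}$, so $u=0$. This is a contradiction.

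Thus $d=1$, and we may take $\xi>0$.
By \eqref{eq:key}, $\hat u(\eta)=c\,\eta^{2\alpha-1}\hat v(\eta)$ for a.e.\ $\eta>0$, with $c\in\mathbb C$.
Substituting this back into \eqref{eq:key} gives $c=\bar c$.
Hence $\hat u=c|\eta|^{2\alpha-1}\hat v$ on $\bbR\setminus\{0\}$.

By the Hardy-Littlewood-Sobolev inequality, $|x|^{-2\alpha}*v$ belongs to $L^{1/\alpha}$.
Away from $0$, its Fourier transform is a positive multiple of $|\eta|^{2\alpha-1}\hat v$.
So for some real $c'$, the function $u-c'|x|^{-2\alpha}*v$ is a polynomial in $L^{1/\alpha}$, and it vanishes.
Clearly $c'>0$. This is \eqref{eq:HLS}, and Proposition~\ref{prop:class}(i) shows that $p$ is a Cauchy density.
\end{proof}

\section{Symmetry of a single $f$-divergence}\label{sec:one}

The asymmetry of $I_f$ depends only on $f-f^*$. We classify generators by the behavior of this function at zero.

\begin{definition}
Let $\alpha<1/2$. The generator $f$ has {\em asymmetry index} $\alpha$ if there are $\kappa\neq0$ and $c_0\in\bbR$ such that, as $t\to0$,
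$$
f(t)-f^*(t)=\begin{cases}c_0+\kappa t^\alpha+o(t^\alpha)&\text{if }\alpha\neq0,\\ c_0-\kappa\log t+o(1)&\text{if }\alpha=0.\end{cases}
$$
\end{definition}

\begin{theorem}\label{thm:one}
Let $f$ have asymmetry index $\alpha<1/2$, and let $p$ be a probability density on $\bbR^d$.
If $\alpha>0$, assume also that $\int p^{1-\alpha}<\infty$.
Then $I_f$ is locally bounded and symmetric on $\calL_p$ if and only if $d=1$ and $p$ is a Cauchy density.
\end{theorem}

\subsection{Examples}

Table~\ref{tab:index} lists some generators to which Theorem~\ref{thm:one} applies.
For the $a$-divergences with $0<a<1$, Theorem~\ref{thm:all} removes the integrability assumption.
So, for an arbitrary density $p$, each member of the $\alpha$-family with $\alpha\neq1/2$ is locally bounded and symmetric on $\calL_p$ only in the Cauchy case.
This includes the KLD and its reverse, and it passes to the R\'enyi divergences, which are monotone functions of the $\alpha$-divergences.
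The exception $\alpha=1/2$ is necessary, since the squared Hellinger distance is always symmetric.

\begin{table}[ht]
\centering
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}\hline
Divergence & $f(t)$ & Index\\ \hline\hline
Kullback-Leibler & $-\log t$ & $0$\\
Weighted Jeffreys, $\theta\in[0,1]\setminus\{\frac12\}$ & $-\theta\log t+(1-\theta)t\log t$ & $0$\\
Chi-squared & $(t-1)^2$ & $-1$\\
Absolute chi of order $k>1$ & $|t-1|^k$ & $1-k$\\
Polynomial generator & convex, of degree $k\ge2$ & $1-k$\\
$a$-divergence, $a\notin\{0,\frac12,1\}$ & $\frac{t^a-1}{a(a-1)}$ & $\min(a,1-a)$\\ \hline
\end{tabular}}
\caption{Asymmetry indices of some generators.\label{tab:index}}
\end{table}

\subsection{Reduction and growth estimates}\label{sec:red}

The ``if'' part of Theorem~\ref{thm:one} follows from~\cite[Theorem~1]{NO}, because the ratio of two Cauchy densities is bounded locally uniformly in the parameters.
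From now on, we assume that $I_f$ is locally bounded and symmetric on $\calL_p$. Let
$$
g(t):=\kappa^{-1}\left(f(t)-f^*(t)+c_0(t-1)\right),\qquad\text{so that}\quad g(t)=-t\,g(1/t).
$$
As $t\to0$, we have $g(t)\sim t^\alpha$ if $\alpha\ne0$, and $g(t)=-\log t+o(1)$ if $\alpha=0$.
A convex function is bounded below by an affine one, so for $q,q'\in\calL_p$,
\begin{equation}\label{eq:g}
\int q\,g(q'/q)=0,\qquad \int q\,|g(q'/q)|\le C\left(1+I_f(q:q')\right).
\end{equation}
If $\alpha>0$, the integrands are zero on $\{qq'=0\}$.
If $\alpha\le0$, then $f(0+)$ or $f^*(0+)$ is infinite.
In that case all translates of $p$ have the same null sets, so $p>0$ a.e.

\paragraph{The case $\alpha\ne0$.}
We use the notation \eqref{eq:uv}, and set
$$
A(l,P):=(\check u_P*v)(l),\qquad B(l,P):=\int v(y)u(l+Py)\dy.
$$
These are $\int p^{1-\alpha}p_{l,P}^\alpha$ and $\int p^{\alpha}p_{l,P}^{1-\alpha}$, both divided by $(\det P)^\alpha$.
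They are locally bounded, by H\"older's inequality if $\alpha>0$, and by \eqref{eq:g} and $t^\alpha\le C(1+|g(t)|)$ if $\alpha<0$.

We have $g(t)\sim-t^{1-\alpha}$ as $t\to\infty$.
So for every $\eps>0$ there is a bounded function $\rho_\eps\geq0$ with $\rho_\eps(0+)=0$ and
$|g(t)-t^\alpha+t^{1-\alpha}|\le\eps t^\alpha+t^{1-\alpha}\rho_\eps(1/t)$.
By \eqref{eq:g},
\begin{equation}\label{eq:AB}
|A-B|\le\eps A+E_\eps,\qquad
E_\eps(l,P):=\int v(y)u(l+Py)\,\rho_\eps\!\left(\frac{\det P\ p(l+Py)}{p(y)}\right)\dy.
\end{equation}

\paragraph{The case $\alpha=0$.}
The KLD is locally bounded, by \eqref{eq:g} and $\log_+(1/t)\le C(1+|g(t)|)$.
The function $g(t)+(1+t)\log t$ is $o(1)$ at zero and $o(t)$ at infinity.
So its modulus is at most $\eps(1+t)+C_\eps\min(1,t)$, and \eqref{eq:g} gives
\begin{equation}\label{eq:KLsym}
|D_\KL(q:q')-D_\KL(q':q)|\le2\eps+C_\eps\int\min(q,q'),\qquad q,q'\in\calL_p,\ \eps>0.
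\end{equation}

The next proposition is proved in Appendix~\ref{sec:growth}.

\begin{proposition}\label{prop:growth}
(i) Let $\alpha=0$, $\eps>0$, and let $\calK\subset\calP$ be compact.
The means over $B_R$ of $|\log p|$ and of $l\mapsto\int_\calK D_\KL(p_{l,P}:p)\dP$ are $O(R^\eps)$ as $R\to\infty$.\\
(ii) Let $\alpha<0$. Then $d=1$, $m_u(R)=O(R^\gamma)$ as $R\to\infty$, and $\int(1+|y|)^\gamma v(y)\dy<\infty$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:one} for $\alpha\neq0$}

\begin{proof}
Let $\omega(y):=(1+|y|)^\gamma$ if $\alpha<0$, and $\omega:=1$ if $\alpha>0$.
In both cases $\int\omega v<\infty$. Put $a:=\int v$.
For a scalar $\sigma\in(0,1]$, we write $u_\sigma$ and $v_\sigma$ for $u_{\sigma I}$ and $v_{\sigma I}$.

{\em Step 1: the limit of small scales.}
Let $Q\subset\bbR^d\times\calP$ be compact. Then
$$
\int_Qu(l+\sigma Py)\dl\dP\le C\omega(y).
$$
This follows from Lemma~\ref{lem:avg}(i) and Proposition~\ref{prop:growth}(ii) if $\alpha<0$, and from H\"older's inequality if $\alpha>0$.
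Fix $y$ with $p(y)>0$ and let $\sigma\to0$.
In $L^1(Q)$, we have $u(l+\sigma Py)\to u(l)$, and the integrand of $E_\eps(l,\sigma P)$ tends to $0$.
Dominated convergence in $y$ gives $B(l,\sigma P)\to a\,u(l)$ and $E_\eps(l,\sigma P)\to0$ in $L^1(Q)$.
Since $\eps$ is arbitrary in \eqref{eq:AB},
\begin{equation}\label{eq:Alim}
(\check u_{\sigma P}*v)(l)\longrightarrow a\,u(l)\qquad\text{in }L^1(Q).
\end{equation}

{\em Step 2: a limit kernel.}
Choose $L$ with $\int_{B_L}v>0$, and integrate \eqref{eq:Alim} over $l\in B_{L+1}$ and $I/2\le P\le2I$.
By positivity, $\int_{B_{1/2}}u_\sigma$ stays bounded as $\sigma\to0$.
Equivalently, $m_u(R)\le CR^{d\gamma}$ for $R\ge1$.
Thus $m_{u_\sigma}(R)\le CR^{d\gamma}$ whenever $R\ge\sigma$.
Along some sequence $\sigma_n\to0$, the functions $u_{\sigma_n}$ therefore converge vaguely to a measure $K\ge0$, and $K(B_R)\le CR^{d(1+\gamma)}$ for all $R>0$.
Note that $1+\gamma>0$.

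Let $b\in C_c^\infty(\calP)$ satisfy $b\geq0$ and $\int b=1$.
Define $K_P$ as $u_P$ was defined, and let $K^b:=\int b(P)K_P\dP$.
As in Lemma~\ref{lem:avg}, $K^b$ is a function, continuous away from $0$, with $K^b(x)\le C|x|^{d\gamma}$.
For $\varphi\in C_c(\bbR^d)$, the functions
$$
x\longmapsto\iint\varphi(l)b(P)u_{\sigma_nP}(x-l)\dl\dP
$$
converge pointwise to $\varphi*K^b$. They are bounded by $C\omega$, by Lemma~\ref{lem:avg}(i).
Integrating them against $v$ and using \eqref{eq:Alim}, we get
\begin{equation}\label{eq:Kv}
\check K^b*v=a\,u.
\end{equation}

{\em Step 3: identification of the kernel.}
The set of admissible $b$ is invariant under normalized dilations.
Rescaling \eqref{eq:Kv} thus gives $\check K^b*v_r=a\,u_r$ for every $b$ and every $r>0$.
As $r\to0$, the left side tends to $a\check K^b$ in $L^1_{\rm loc}$, by dominated convergence with the bound $C\omega v$.
Taking $r=\sigma_n$, we obtain $K=\check K^b$ for every $b$.
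So $K$ is continuous away from $0$, and it is nonzero by \eqref{eq:Kv}.
Letting $b$ concentrate at $P$ gives
$$
K(x)=(\det P)^\gamma K(-P^{-1}x),\qquad x\neq0,\ P\in\calP.
$$
The choice $P=I$ shows that $K$ is even.
If $d\ge2$, each $x$ is fixed by some $P$ with $\det P\ne1$, which would give $K=0$.
Hence $d=1$ and $K(x)=c|x|^\gamma$ with $c>0$.
Now \eqref{eq:Kv} is \eqref{eq:HLS}, and Proposition~\ref{prop:class}(i) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one} for $\alpha=0$}

The entropy of $p$ is not known to be finite. We eliminate it by testing against functions of mean zero.

\medskip
\begin{proof}
Let $h:=-\log p$, which is tempered by Proposition~\ref{prop:growth}(i), and let $h_\sigma:=h(\cdot/\sigma)$.
Take $\varphi\in\calS_0$ and $0\le b\in C_c^\infty(\calP)$, and put
$$
h^b:=\int b(P)h(P^{-1}\cdot)\dP,\qquad p^b:=\int b(P)p_{0,P}\dP.
$$
We apply \eqref{eq:KLsym} to $q=p_{0,P}$ and $q'=p_{l,\sigma I}$.
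Since $\int\min(q,q')\to0$ as $\sigma\to0$, the difference of the two KLDs tends to zero boundedly.

We integrate both KLDs against $\varphi(l)b(P)$.
The resulting triple integrals converge absolutely.
This follows from $\int q|\log(q/q')|\le D_\KL(q:q')+2$, from \eqref{eq:KLsym}, and from Proposition~\ref{prop:growth}(i).
We may therefore integrate first in $l$, and all terms independent of $l$ disappear because $\int\varphi=0$.
We obtain
\begin{align*}
\iint\varphi(l)b(P)D_\KL(p_{l,\sigma I}:p_{0,P})\dl\dP&=\int p(y)\,(\check\varphi*h^b)(\sigma y)\dy,\\
\iint\varphi(l)b(P)D_\KL(p_{0,P}:p_{l,\sigma I})\dl\dP&=\int p^b(x)\,(\varphi*h_\sigma)(x)\dx.
\end{align*}
The function $\check\varphi*h^b$ is Schwartz, so the first line tends to $\int\varphi h^b$.

In the second line, $\varphi*h_\sigma$ has compact spectrum away from $0$, where $\widehat{p^b}$ is smooth.
So Parseval's formula applies. To justify it, insert a factor $\chi(\delta x)$ with $\chi(0)=1$ and $\hat\chi\in C_c^\infty$, and let $\delta\to0$.
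Hence, as $\sigma\to0$,
$$
\widehat{h_\sigma}\ \overline{\widehat{p^b}}\longrightarrow\overline{\widehat{h^b}}\qquad\text{as distributions on }\bbR^d\setminus\{0\}.
$$

For any $\xi\ne0$, we have $\widehat{p^b}(\xi)\ne0$ if $b\neq0$ is supported on small matrices.
It follows that $\widehat{h_\sigma}=\sigma^d\hat h(\sigma\cdot)$ converges on $\bbR^d\setminus\{0\}$ to a smooth function $k$.
As a scaling limit, $k$ is homogeneous of degree $-d$, and $\bar k\,\widehat{p^b}=\widehat{h^b}$ for all $b$.
Letting $b$ concentrate at $P$ gives
\begin{equation}\label{eq:k}
\overline{k(\xi)}\,\hat p(P\xi)=\det P\ \hat h(P\xi),\qquad \xi\neq0,\ P\in\calP.
\end{equation}
For $P=\sigma I$ and $\sigma\to0$, this says that $\bar k=k$. Since $h$ is real, $k$ is then even.
For $P=I$, it says that $\hat h=k\hat p$ away from $0$.
Using \eqref{eq:k} for small $\xi$, together with homogeneity, we get $k(\xi)=\det P\ k(P\xi)$ for all $\xi\ne0$ and $P$.

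If $d\ge2$, this forces $k=0$, so $h$ is a polynomial.
By Proposition~\ref{prop:growth}(i) it is constant, which is impossible.
Hence $d=1$, and $\hat h=c\,\hat p/|\xi|$ away from $0$ for a real $c$. Let
$$
L(x):=\int\log\frac{|x-y|}{1+|y|}\ p(y)\dy.
$$
The logarithm is at most $\log(1+|x|)$.
Its mean over $x\in[-R,R]$ is at least $-C$, uniformly in $y\in\bbR$ and $R\ge1$.
So $m_L(R)=O(\log R)$, and Fubini's theorem gives $(-\Delta)^{1/2}L=-\pi p$ and $\hat L=-\pi\hat p/|\xi|$ away from $0$.
For $\beta:=-c/\pi$, the function $h-\beta L$ is therefore a polynomial, and it is constant by Proposition~\ref{prop:growth}(i).

If $\beta\le0$, the means of $\log p$ over $[-R,R]$ are bounded below.
By Jensen's inequality, this contradicts $\int p=1$.
So $\beta>0$, and $w:=\log(\pi\beta p)$ satisfies $(-\Delta)^{1/2}w=e^w$.
The integrability conditions of Proposition~\ref{prop:class}(ii) hold, and $p$ is a Cauchy density.
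\end{proof}

\section{An asymmetric generator that does not characterize the Cauchy family}\label{sec:counter}

If $f-f^*$ is a multiple of $t-1$, then $I_f$ is symmetric on every family.
Theorem~\ref{thm:one} suggests that every other generator might characterize the Cauchy family.
This fails at the borderline order $t^{1/2}$. Let
$$
f_0(t):=3(\sqrt t-1)^2+\sqrt t\,\sin\log t.
$$
Then $f_0''(t)=t^{-3/2}\left(\frac32-\frac54\sin\log t\right)>0$, the divergence $I_{f_0}$ is bounded, and
$$
f_0(t)-f_0^*(t)=2\sqrt t\,\sin\log t.
$$

\begin{theorem}\label{thm:counter}
For every $\eps>0$, there is a non-Cauchy density $p$ on $\bbR$ such that $I_{f_0}$ is symmetric on $\calL_p$ and
$$
e^{-2\eps}\le\pi(1+x^2)\,p(x)\le e^{2\eps}\quad\text{a.e.}
$$
\end{theorem}

The proof is a convex integration argument. The scheme follows the one used by De Lellis and Sz\'ekelyhidi~\cite{DLS} for the Euler equations.

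\medskip
\begin{proof}
We may assume that $\eps<1/2$. Let $z:=\frac12+i$. For positive densities,
\begin{equation}\label{eq:Im}
I_{f_0}(p:q)-I_{f_0}(q:p)=2\,\mathrm{Im}\int\overline{p^z}\,q^z.
\end{equation}

{\em Step 1: a linear condition.}
Let $u_0(x):=(1+x^2)^{-z}=\Gamma(z)^{-1}\int_0^\infty t^{z-1}e^{-t(1+x^2)}\dt$.
The Gaussian Fourier transform and the substitution $t=|\xi|e^r/2$ give
$$
\hat u_0(\xi)=\frac{\sqrt\pi}{\Gamma(z)}\left(\frac{|\xi|}2\right)^{i}\int_\bbR e^{-|\xi|\cosh r}\cos r\,\mathrm{d}r.
$$
Thus, for a suitable constant $\theta_0$ of modulus one and $\theta(\xi):=\theta_0|\xi|^i$, the function $u_0$ belongs to
$$
V:=\{u\in L^2(\bbR;\mathbb C):\ \hat u=\theta\hat w\text{ for some real-valued }w\in L^2\}.
$$
This is a closed real subspace, and inner products of its elements are real.
It is invariant under $u\mapsto s^{-z}u((\cdot-l)/s)$, which replaces $w$ by $s^{-1/2}w((\cdot-l)/s)$.
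By \eqref{eq:Im}, $I_{f_0}$ is symmetric on $\calL_p$ as soon as a nonzero complex multiple of $p^z$ lies in $V$.

Let $\calA:=\{e^{zt}:|t|\le\eps\}$. Suppose that $u\in V$ and $u/u_0\in\calA$ a.e.
Then $u=\left(e^{t(x)}/(1+x^2)\right)^z$ with $|t(x)|\le\eps$.
So the density $p:=|u|^2/\|u\|^2$ has the required symmetry and bounds.
It remains to find such a $u$ for which $p$ is not Cauchy.

{\em Step 2: perturbations.}
The tangent of $\calA$ turns monotonically through an angle $2\eps<1$.
So $\calA$ is a strictly convex arc, and it is a graph over its chord.
Let $\Omega$ be the interior of its convex hull, let $\tau$ be a unit vector parallel to the chord, and let $\delta(\zeta):=\mathrm{dist}(\zeta,\calA)$.
For $\zeta\in\Omega$, the line $\zeta+\bbR\tau$ leaves $\Omega$ through two points of $\calA$. Hence
\begin{equation}\label{eq:segment}
\zeta+t\,\delta(\zeta)\tau\in\Omega\qquad\text{for }|t|\le1/2.
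\end{equation}
Let $X$ be the set of continuous $u\in V$ such that $u/u_0$ takes values in a compact subset of $\Omega$.
The inner normal of $\calA$ at $1$ is $iz=-1+i/2$. So $\lambda u_0\in X$ for some real $\lambda<1$.
Define
$$
J(u):=\int\delta(u/u_0)^2|u_0|^2\dx.
$$
This functional is continuous on $L^2$.

\begin{lemma}\label{lem:pert}
For every $u\in X$, there is a sequence $\psi_n\to0$ weakly in $L^2$ such that $u+\psi_n\in X$ and $\|\psi_n\|^2\ge J(u)/32$.
\end{lemma}

\begin{proof}
Put $\zeta:=u/u_0$.
For some $\eta>0$, all the points \eqref{eq:segment} with $\zeta=\zeta(x)$, $x\in\bbR$, are at distance at least $3\eta$ from $\partial\Omega$.
Choose finitely many real functions $a_j\in C_c^\infty(\bbR)$ with disjoint supports such that
$$
|a_j|\le\tfrac12\delta(\zeta)|u_0|,\qquad\sum_j\|a_j\|^2\ge J(u)/8.
$$
We take the supports so short that, for some unit complex numbers $\omega_j$,
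$$
\left|\omega_j/u_0-1/|u_0|\right|\,|a_j|\le\eta.
$$
Since $\theta(N)=\theta_0e^{i\log N}$, there are frequencies $N_{j,n}\to\infty$ with $\theta(N_{j,n})=\tau\omega_j$.
Approximate $a_j$ in the Schwartz topology by a real function $\tilde a_j$ with compactly supported Fourier transform.
With $D:=-i\,\mathrm{d}/\mathrm{d}x$, set
$$
\psi_n:=\theta(D)\sum_j\tilde a_j(x)\cos(N_{j,n}x)\in V.
$$
For large $N$, we have $\theta(D)(\tilde a_je^{\pm iNx})=\theta(N)e^{\pm iNx}\,|1\pm D/N|^i\,\tilde a_j$.
The last factor $|1\pm D/N|^i\,\tilde a_j$ tends to $\tilde a_j$ in the Schwartz topology.
Given $\eta'\in(0,\eta]$, we can therefore arrange that, for all large $n$,
$$
\Big|\psi_n-\tau\sum_j\omega_ja_j\cos(N_{j,n}x)\Big|\le\eta'|u_0|.
$$
Then $(u+\psi_n)/u_0$ is everywhere within $2\eta$ of a point \eqref{eq:segment}, so $u+\psi_n\in X$.
The squared norm of the sum above tends to $\frac12\sum_j\|a_j\|^2\ge J(u)/16$, and $J(u)>0$.
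This gives the norm bound if $\eta'$ is small.
Finally, $(\psi_n)$ is bounded and its spectrum escapes to infinity, so it tends weakly to zero.
\end{proof}

{\em Step 3: iteration.}
Let $Y$ be the set of functions $u=\left(c/((x-l)^2+s^2)\right)^z$, with $c,s>0$ and $l\in\bbR$, such that $u/u_0\in\calA$ a.e.
This constraint confines $(c,l,s)$ to a compact subset of $(0,\infty)\times\bbR\times(0,\infty)$, so $Y$ is compact in $L^2$.
Since $\lambda\notin\calA$, we have $\lambda u_0\notin Y$.
Choose a weakly open neighborhood $G$ of $\lambda u_0$ whose weak closure misses $Y$.

Start from $u_1:=\lambda u_0$.
By Lemma~\ref{lem:pert}, we can choose inductively $u_{k+1}=u_k+\phi_k\in X\cap G$ with
$$
\|\phi_k\|^2\ge J(u_k)/32,\qquad|\langle\phi_k,u_j\rangle|\le2^{-k}\quad(1\le j\le k).
$$
The set $X$ is bounded in $L^2$, and $\|u_{k+1}\|^2-\|u_k\|^2=\|\phi_k\|^2+O(2^{-k})$.
Hence $\sum\|\phi_k\|^2<\infty$ and $\|u_k\|^2$ converges.
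For $n>k$, we have $\|u_n-u_k\|^2=\|u_n\|^2-\|u_k\|^2+O(2^{-k})$.
So $u_k$ converges strongly to some $u\in V$, and $J(u)=\lim J(u_k)=0$.
Thus $u/u_0\in\calA$ a.e. Since $u\notin Y$, the density $p$ of Step 1 is not Cauchy.
\end{proof}

\begin{remark}
Theorems~\ref{thm:one} and~\ref{thm:counter} do not classify all generators.
They leave open, for example, the divergence $D_\KL(p:\frac{p+q}2)$, whose generator has no asymmetry index below $1/2$.
We do not know whether local boundedness can be weakened to finiteness in Theorem~\ref{thm:one} when $\alpha\le0$, or whether its integrability assumption is needed when $\alpha>0$.
We also do not know whether the density in Theorem~\ref{thm:counter} can be chosen continuous.
\end{remark}

\section{Multivariate families with scalar scale}\label{sec:scalar}

By Theorem~\ref{thm:all}, the symmetric property never holds for matrix scales when $d\ge2$.
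It can hold for scalar scales. Among spherical densities, it singles out the Student density with $d$ degrees of freedom.

\begin{theorem}\label{thm:scalar}
Let $p$ be a spherically symmetric density on $\bbR^d$, and let $\alpha\in(0,1)\setminus\{1/2\}$.
For the family $\{p_{l,sI}:l\in\bbR^d,\ s>0\}$, the following are equivalent.\\
(i) $p(x)$ is proportional to $(t^2+|x|^2)^{-d}$ for some $t>0$.\\
(ii) Every $f$-divergence is symmetric.\\
(iii) The $\alpha$-divergence is symmetric.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is the M\"obius argument of~\cite{McC,NO} in higher dimension. For the KLD, it appears on the sphere in~\cite{SH}.

\medskip
\begin{proof}
Assume (i). The family consists of the densities $c\,(s/|x-Z|^2)^d$, where $Z=(l,s)$ lies in the upper half-space of $\bbR^{d+1}$.
Let $\iota$ be an inversion with center $a\in\bbR^d$ and radius $r$.
It multiplies the height of $Z$ by $r^2/|Z-a|^2$, and its Jacobian on $\bbR^d$ has modulus $(r/|x-a|)^{2d}$. Moreover,
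$$
|\iota x-\iota Z|=\frac{r^2|x-Z|}{|x-a|\,|Z-a|}.
$$
Hence $\iota$ transports the density with parameter $Z$ to the density with parameter $\iota Z$.
Two parameters $Z,Z'$ of different heights are exchanged by taking $a$ on the line $ZZ'$ and $r^2=|Z-a||Z'-a|$.
Two parameters of equal height are exchanged by a reflection.
A change of variables now gives (ii), which implies (iii).

Assume (iii), with $\alpha<1/2$. We repeat \S\ref{sec:proofall} with $P=sI$ and $b\in C_c^\infty(0,\infty)$.
Lemma~\ref{lem:avg}(ii) remains valid for radial $w$, since dilations and orthogonal maps together act transitively on $\bbR^d\setminus\{0\}$.
The transforms $\hat u$ and $\hat v$ are real and radial, so \eqref{eq:key} gives $\hat u=c|\xi|^{d(2\alpha-1)}\hat v$ away from $0$.
The Hardy-Littlewood-Sobolev inequality yields \eqref{eq:HLS} as before, and Proposition~\ref{prop:class}(i) gives (i).
\end{proof}

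\begin{remark}
Spherical symmetry cannot be dropped here.
The product of $d$ univariate Cauchy densities also satisfies (ii), because two members of its family can be exchanged coordinate by coordinate.
\end{remark}

\appendix
\section{Growth estimates (proof of Proposition~\ref{prop:growth})}\label{sec:growth}

We keep the assumptions of \S\ref{sec:red}, with $\alpha\le0$, $\gamma=-2\alpha$ and $v=p^{1-\alpha}$. Define
$$
\begin{array}{lll}
u:=p^\alpha,&\quad F(y,x):=v(y)u(x),&\quad\text{if }\alpha<0,\\[2pt]
u:=1+\log_+(1/p),&\quad F(y,x):=p(y)\log_+\dfrac{p(y)}{p(x)},&\quad\text{if }\alpha=0,
\end{array}
$$
and let $\Phi(l,P):=\int F(y,l+Py)\dy$.
For $\alpha<0$, we have $\Phi=B$.
For $\alpha=0$, we have $|\Phi(l,P)-D_\KL(p_{l,P}:p)|\le1+|\log\det P|$.
In both cases $\Phi$ is locally bounded, and
\begin{equation}\label{eq:flip}
\Phi(l,P)\le C(\det P)^\gamma\,\Phi(-P^{-1}l,P^{-1})+C_P.
\end{equation}
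Here $C_P=C+2|\log\det P|$ if $\alpha=0$, by \eqref{eq:KLsym}, and $C_P=0$ if $\alpha<0$.
In the latter case, \eqref{eq:AB} with $\eps=1/2$ gives $A\le CB$.
Since $A(l,P)=(\det P)^\gamma B(-P^{-1}l,P^{-1})$, this inequality at the point $(-P^{-1}l,P^{-1})$ is \eqref{eq:flip}.

\subsection{A doubling inequality}

We first use the finiteness of $\int_{B_1}\Phi(l,I)\dl$.
If $\alpha<0$, Jensen's inequality bounds $\int_{B_1}u(l+y)\dl$ from below uniformly in $y$, so $v\in L^1$.
It also shows that $m_u(R)\to\infty$.
If $\alpha=0$, the bound $F(y,x)\ge p(y)(\log_+p(y)-p(x))$ gives $p\log_+p\in L^1$.

In both cases, there are $w\in L^1$ and a set $E\subset B_1$ of positive measure such that
\begin{equation}\label{eq:F}
F(y,x)\le v(y)u(x)+w(y)\ \text{ for all }y,\qquad F(y,x)\ge c\,u(x)-C\ \text{ for }y\in E,
\end{equation}
with $c>0$. In particular, $u\in L^1_{\rm loc}$.
After translating $p$, we may assume that $0$ is a Lebesgue point of $u$.
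Then $m_u$ is bounded on bounded intervals.

Let $\dnu:=(\det P)^{-(d+1)/2}\dP$. This measure is invariant under $P\mapsto sP$ and $P\mapsto P^{-1}$.
Put $\calK_{s,k}:=\{P:(s/k)I\le P\le ksI\}$ and
$$
M(R,s):=\frac1{\mathrm{vol}\,B_R}\int_{\calK_{s,2}}\int_{B_R}\Phi(l,P)\dl\dnu,\qquad
Z(s):=\int_{\calK_{s,4}}\Phi(0,P)\dnu.
$$

\begin{lemma}\label{lem:M}
With $c,C>0$ independent of $R$ and $s$, and with $C_s=0$ if $\alpha<0$,
\begin{align}
M(R,s)&\ge c\,m_u(R/2)-C\qquad(R\ge4s),\label{eq:M1}\\
M(R,s)&\le Cs^{d\gamma}M(2R/s,1/s)+C_s,\label{eq:M2}\\
M(R,s)&\le C\left(m_u(9R)+Z(s)+1\right).\label{eq:M3}
\end{align}
Moreover, for each compact $\calK\subset\calP$ there is $C_\calK$ such that
\begin{equation}\label{eq:far}
\int_\calK\int_{|y|>C_\calK R}F(y,l+Py)\dy\dP\le C_\calK\qquad\text{whenever }|l|\le R.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:M1}, restrict the integral to $y\in E$ and use \eqref{eq:F} and $B_R+Py\supset B_{R/2}$.
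For \eqref{eq:M2}, average \eqref{eq:flip} and use $B_{R/(2s)}\subset P^{-1}B_R\subset B_{2R/s}$.

For \eqref{eq:M3}, we split the integral in $y$.
If $|y|\le4R/s$, then $|l+Py|\le9R$.
By \eqref{eq:F}, this region contributes at most $C(m_u(9R)+1)$.
If $|y|>4R/s$, choose a symmetric matrix $N$ with $Ny=l$ and $\|N\|=|l|/|y|\le s/4$, namely a multiple of a reflection.
Then $l+Py=(P+N)y$.
The translation by $N$ maps $\calK_{s,2}$ into $\calK_{s,4}$, and it changes the density of $\nu$ by a bounded factor. Hence
$$
\int_{\calK_{s,2}}F(y,l+Py)\dnu\le C\int_{\calK_{s,4}}F(y,Py)\dnu,
$$
and this region contributes at most $CZ(s)$.
The same translation, with $\calK_{s,4}$ replaced by a compact neighborhood of $\calK$, proves \eqref{eq:far}.
\end{proof}

Combining \eqref{eq:M1}, \eqref{eq:M2} and \eqref{eq:M3} with $s=36\lambda$, we get
\begin{equation}\label{eq:doubling}
m_u(\lambda R)\le C\lambda^{d\gamma}m_u(R)+C_\lambda\qquad(\lambda\ge1,\ R\ge72),
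\end{equation}
where $C$ does not depend on $\lambda$.

\subsection{The case $\alpha=0$}

Given $\eps>0$, choose $\lambda$ with $\lambda^\eps\ge 2C$ and iterate \eqref{eq:doubling}.
This gives $m_u(R)=O(R^\eps)$, and we have $|\log p|\le u+p$.
By \eqref{eq:F} and \eqref{eq:far}, the mean of $\int_\calK\Phi(l,P)\dP$ over $l\in B_R$ is at most $Cm_u(CR)+C$.
This proves Proposition~\ref{prop:growth}(i).

\subsection{The case $\alpha<0$}

Since $m_u(R)\to\infty$, \eqref{eq:doubling} gives $m_u(2R)\le Cm_u(R)$ for $R\ge1$.
So every sequence $R_n\to\infty$ has a subsequence along which the measures $\mu_n:=u(R_nx)\dx/m_u(R_n)$ converge vaguely.
The limit $\mu$ satisfies $\mu(B_1)\le\mathrm{vol}\,B_1\le\mu(B_2)$.

For $\psi\in C_c(\bbR^d\times\calP)$, we have
\begin{align*}
\frac1{m_u(R_n)}\iint\psi(l,P)\Phi(R_nl,P)\dl\dP
&=\int v(y)\iint\psi\left(x-\frac{Py}{R_n},P\right)\dmu_n(x)\dP\dy\\
&\longrightarrow\left(\int v\right)\iint\psi\dmu\dP.
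\end{align*}
Indeed, dominated convergence applies on $|y|\le CR_n$, and the rest is $O(1/m_u(R_n))$ by \eqref{eq:far}.
Passing to this limit in \eqref{eq:flip} gives $\mu(S)\le C(\det P)^{1+\gamma}\mu(-P^{-1}S)$ for all Borel sets $S$ and all $P\in\calP$.
Applying this with $P$, $P^{-1}$ and $I$, we find
\begin{equation}\label{eq:mu}
C^{-1}(\det P)^{1+\gamma}\mu(S)\le\mu(\pm PS)\le C(\det P)^{1+\gamma}\mu(S),
\end{equation}
with $C$ independent of $\mu$, $S$ and $P$.

Suppose that $d\ge2$.
For small $t$, the ball $B_{1/2}$ is covered by $O(1/t)$ ellipsoids $PB_1$, where $P$ has eigenvalues $t,1,\dots,1$.
To see this, rotate the short axis in a fixed plane in steps of angle $t$.
By \eqref{eq:mu}, $\mu(B_{1/2})=O(t^\gamma)$.
Hence $\mu(B_{1/2})=0$, and then $\mu(B_2)=0$ by \eqref{eq:mu}, a contradiction. Thus $d=1$.

By \eqref{eq:mu}, $\mu((-r,r))$ is comparable to $r^{1+\gamma}$, and $\mu(S)$ is comparable to $\mu(-S)$.
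Since $\gamma>0$, there is $\Lambda>1$, independent of $\mu$, such that $\mu(\pm(1,\Lambda))>2\Lambda$.
As the sequence $R_n$ was arbitrary, there is $R_0\ge1$ such that
\begin{equation}\label{eq:annulus}
\int_1^\Lambda u(ty)\dt\ge2\Lambda\,m_u(|y|)\qquad(|y|\ge R_0).
\end{equation}
This has two consequences.
First, $m_u(\Lambda R)\ge2m_u(R)$ for $R\ge R_0$.
Together with the doubling inequality, this gives $m_u(r)\le Cm_u(R)$ whenever $0<r\le R$ and $R\ge1$.
Second,
\begin{equation}\label{eq:moment}
\int_{|y|\ge R_0}v(y)m_u(|y|)\dy\le\int_1^\Lambda\Phi(0,t)\dt<\infty.
\end{equation}
Therefore $Z(s)\le C\int v(y)m_u(4s|y|)\dy\le C$ for all $s\le1$.

Now combine \eqref{eq:M1}, \eqref{eq:M2} and \eqref{eq:M3} with $s=R/4\geq 1$:
$$
c\,m_u(R/2)-C\le CR^\gamma\left(m_u(72)+Z(4/R)+1\right)\le CR^\gamma.
$$
Thus $m_u(R)=O(R^\gamma)$.

Finally, \eqref{eq:flip} gives $s^\gamma Z(1/s)\le CZ(s)\le C$ for $s\le1$.
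The same three inequalities then yield
$$
c\,m_u(R/2)\le Cs^\gamma m_u(18R/s)+C\qquad(R\ge4,\ s\le1).
$$
Fix $R$ so large that the left side exceeds twice the additive constant, and let $s$ vary.
We get $m_u(r)\ge c\,r^\gamma$ for all large $r$.
By \eqref{eq:moment}, $\int(1+|y|)^\gamma v(y)\dy<\infty$.
This proves Proposition~\ref{prop:growth}(ii). \hfill QED.

\end{document}
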